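\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\G}{\Gamma}
\newcommand{\dn}{\partial_\nu}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Optimal stability for nonlinear corrosion\\ from one electrostatic measurement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Lipschitz nonlinearity in a condition on an inaccessible part of the boundary is to be recovered from one pair of Cauchy data, known with error $\eps$. We prove stability with the rate $|\log\eps|^{-1}$ and show that this rate is optimal. In the plane it is uniform on the whole range of the potential. In dimension $n\ge3$ it holds on the whole range with a weight that degenerates at the level zero, and a weight is necessary. There, in $C^{1,\alpha}$ domains, the uniform estimate holds with every exponent below $1/2$, and every exponent above $1/2$ fails when $\alpha$ is small.
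\end{abstract}

\section{Introduction}
Let the potential $u$ in a conductor $\Om\subset\R^n$, $n\ge2$, solve
\begin{equation}\label{P}
\begin{cases}
\Delta u=0&\text{in }\Om,\\
\dn u=g&\text{on }\G_2,\\
\dn u=f(u)&\text{on }\G_1,\\
u=0&\text{on }\G_D=\partial\Om\setminus(\G_1\cup\G_2).
\end{cases}
\end{equation}
This is a model of surface corrosion \cite{VX}. The portion $\G_1$ is corroded and out of reach, and measurements are taken on $\G_2$. The unknown is the Lipschitz function $f$, with $f(0)=0$, and the data are the Cauchy data on $\G_2$ of a single solution. Only the values of $f$ on the range $u(\G_1)$ enter \eqref{P}, so nothing more can be recovered.

Alessandrini and Sincich \cite[Theorem 2.2]{AS} proved that, if the data of two solutions differ by $\eps$, then $|f_1-f_2|\le C|\log\eps|^{-\theta}$ on \emph{some} subinterval of the range, for \emph{some} $\theta\in(0,1)$. They assumed a H\"older bound and a lower bound on the current, and the guaranteed length of the interval is exponentially small in terms of the latter. The best estimate one could hope for is
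\begin{equation}\label{goal}
\|f_1-f_2\|_{L^\infty(u_1(\G_1))}\le C|\log\eps|^{-1}.
\end{equation}
We show that \eqref{goal} is true for $n=2$ and false for $n\ge3$. More precisely, with no assumption on the current beyond $g\in L^2$, we obtain the following.
\begin{itemize}
\item In every dimension the rate $|\log\eps|^{-1}$ holds at all values taken by $u_1$ away from the rim of $\G_1$, in particular on the interval of \cite{AS}. No better rate is possible.
\item Suppose that a grounded strip separates $\G_1$ from $\G_2$. Then \eqref{goal} holds for $n=2$. For $n\ge3$ it holds with a weight $|t|^A$, where $t$ is the argument of $f_1-f_2$.
\item For $n\ge3$ and $C^{1,\alpha}$ boundaries, the supremum of the exponents that are valid on the whole range, without weight and for all $\alpha$, is $1/2$.
\end{itemize}
For $n\ge3$ we do not decide the endpoint $1/2$, nor the best unweighted exponent for a prescribed $\alpha$.

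Other work on the nonlinear problem includes the reconstruction method of \cite{AS2}, the planar results of Fasino and Inglese \cite{FI}, and Johansson's uniqueness theorems for $f(x,u)$ from infinitely many measurements \cite{J}. For linear Robin conditions see \cite{ADR,S}. For the underlying Cauchy problem we refer to the survey \cite{ARRV}, to the nearly optimal estimates of Phung \cite{Ph} and Bourgeois \cite{B} in $C^\infty$ and $C^{1,1}$ domains, and to the sharp estimates of Chaabane and Feki \cite{CF} in the disc. Proposition \ref{cauchy} reaches the endpoint exponent on $C^{1,\alpha}$ boundaries in all dimensions. It uses the classical holomorphic extension of harmonic functions along lines \cite{H}.

Lower bounds of logarithmic type usually follow Mandache's entropy argument \cite{M}. We use the Borsuk--Ulam theorem instead, as in the theory of nonlinear widths \cite{DHM}. In the counterexample to \eqref{goal} we also cancel integrals by adjusting a weight, an idea found in Boman's example for the Radon transform \cite{Bo}. The weight is produced by fine grooves, as in boundary homogenization \cite{CFP}.

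\subsection{Plan of the paper}
Section 2 contains the hypotheses and the three theorems. In Section 3 we prove the sharp estimate for the Cauchy problem and deduce Theorem \ref{T1}. Section 4 treats the whole range (Theorem \ref{T2}). The examples (Theorem \ref{T3}) are constructed in Section 5.

\section{Main assumptions and results}
\subsection{Preliminaries}
\emph{The domain.} As in \cite{AS}, a surface is Lipschitz, or $C^{1,\alpha}$, with constants $r_0,M$ if, in each ball of radius $r_0$ centered on it, it is the graph of a function whose scale invariant norm in that class is at most $Mr_0$. Here $0<\alpha<1$.

We assume that $\Om$ is connected, has diameter at most $D$, and has Lipschitz boundary with constants $r_0,M$. The sets $\G_1,\G_2$ are disjoint and open in $\partial\Om$, and $\G_2$ contains a surface ball $\Sigma=\partial\Om\cap B_{r_0}(x_*)$, $x_*\in\partial\Om$. The portion $\G_1$ lies in a $C^{1,\alpha}$ surface, in which it is an open set with $C^{1,\alpha}$ boundary $\partial\G_1$, again with constants $r_0,M$. We call $\partial\G_1$ the \emph{rim}; it may be empty. For $x\in\G_1$ put
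\[
d(x)=\min\{r_0,\dist(x,\partial\Om\setminus\G_1)\}.
\]
For the results on the whole range we also assume
\begin{equation}\label{sep}
\dist(\G_1,\G_2)\ge r_0 .
\end{equation}
Then each point of the rim has a neighborhood in $\overline\Om$ that is bi-Lipschitz equivalent, with controlled constants, to a half ball, with $\G_1$ and $\G_D$ going to the two halves of the flat face.

\medskip\noindent
\emph{The nonlinear terms and the measurements.} For $i=1,2$ let $f_i(0)=0$ and $|f_i(t)-f_i(t')|\le L|t-t'|$. Let $u_i\in H^1(\Om)$ be a weak solution of \eqref{P} with $f=f_i$ and $g=g_i\in L^2(\G_2)$. We assume
\[
\|u_i\|_{H^1(\Om)}\le E,\qquad \|u_1-u_2\|_{L^2(\G_2)}\le\eps,\qquad\|g_1-g_2\|_{L^2(\G_2)}\le\eps ,
\]
and we set
\[
\Lambda=\log(2+E/\eps),\qquad V=u_1(\G_1).
\]
When $\G_D$ contains a surface ball of fixed size, the first bound is equivalent to the energy bound of \cite{AS}. The \emph{a priori data} are $n,r_0,M,\alpha,D,L$. Unless otherwise stated, positive constants depend only on them.

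\subsection{Main theorems}
\begin{theorem}[Stability with exponent one]\label{T1}
There are $C$ and $A$ such that, for every $x\in\G_1$,
\[
|f_1(u_1(x))-f_2(u_1(x))|\le C\,E\,d(x)^{-A}\Lambda^{-1}.
\]
\end{theorem}

\begin{theorem}[Stability on the whole range]\label{T2}
Assume \eqref{sep}.
\begin{enumerate}
\item[(a)] If $n=2$, then $\|f_1-f_2\|_{L^\infty(V)}\le CE\Lambda^{-1}$.
\item[(b)] For every $n$ there are $C,A,\theta>0$ such that
\[
|f_1(t)-f_2(t)|\le CE\min\{(E/|t|)^A\Lambda^{-1},\ \Lambda^{-\theta}\},\qquad t\in V .
\]
\item[(c)] If all of $\partial\Om$ is $C^{1,\alpha}$ with constants $r_0,M$, then (b) holds for every $\theta<1/2$, with $C$ depending also on $\theta$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Optimality]\label{T3}
In each case below there is a sequence of examples with $\eps\to0$ that satisfy all the assumptions, including \eqref{sep}, with fixed a priori data, fixed $E$ and a fixed smooth positive current $g_1=g_2$.
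\begin{enumerate}
\item[(a)] For every $n\ge2$: the domain and a compact set $K\subset\G_1$ are fixed, and $\|f_1-f_2\|_{L^\infty(u_1(K))}\ge c\Lambda^{-1}$.
\item[(b)] For every $n\ge3$, every $\theta>1/2$ and a suitable $\alpha>0$: the domains are smooth and converge to the unit ball in $C^{1,\alpha}$, and $\Lambda^\theta\|f_1-f_2\|_{L^\infty(V)}\to\infty$.
\end{enumerate}
\end{theorem}

If $\G_1$ is a closed surface, such as the wall of a cavity, then $d$ is bounded below and Theorem \ref{T1} gives \eqref{goal} in every dimension.

\section{The estimate with exponent one}
Replacing $u_i$ by $u_i/E$ and $f_i$ by $f_i(E\,\cdot)/E$, we take $E=1$. We write $w=u_1-u_2$. The boundary condition gives
\begin{equation}\label{basic}
|f_1(u_1)-f_2(u_1)|\le\min\{|\dn w|+L|w|,\ 2L|u_1|\}\quad\text{on }\G_1 .
\end{equation}

\begin{lemma}[Regularity]\label{reg}
Let $x\in\G_1$ and $r=c_1d(x)$, with $c_1$ small. Then $u_i$ is $C^{1,\alpha}$ up to the boundary in $B_r(x)$, and
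\[
|u_i|+r|\nabla u_i|\le Cr^\beta\quad\text{in }\Om\cap B_r(x),
\]
with $\beta=-n/2$. Under \eqref{sep} this holds with some $\beta\in(0,1)$, and $|u_i|\le C$ within distance $r_0/2$ of $\G_1$. In the case of Theorem \ref{T2}(c) it holds with any $\beta<1/2$.
\end{lemma}

\begin{proof}
On $\G_1$ we have $\dn u_i=qu_i$ with $|q|\le L$, so Moser's local bound and H\"older estimate apply. Then $f_i(u_i)$ is H\"older continuous, and Schauder estimates apply as well (see \cite[Lemma 3.2, Theorem 3.3]{AS}). After scaling they give, for $r\le c_1d(x)$,
\begin{equation}\label{sch}
r\sup_{\Om\cap B_r(x)}|\nabla u_i|\le C\sup_{\Om\cap B_{2r}(x)}|u_i|\le Cr^{-n/2}.
\end{equation}
Under \eqref{sep}, the H\"older estimate for mixed problems \cite{St} holds near $\overline\G_1$, and $u_i=0$ on the rim. This gives some $\beta>0$.

In the last case, flatten $\partial\Om$ and the rim by a $C^{1,\alpha}$ map that is tangent to an isometry at a given point of the rim. On small scales the problem is a small perturbation of Laplace's equation in $\{y_n>0\}$, with zero Dirichlet data for $y_{n-1}\le0$ and zero Neumann data for $y_{n-1}>0$. This model has the positive homogeneous solution $\re(y_{n-1}+iy_n)^{1/2}$, so its solutions decay like $|y|^{1/2}$. The usual compactness and iteration argument gives every $\beta<1/2$.
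\end{proof}

\begin{lemma}[Smallness along a normal line]\label{axis}
Let $\Pi=\{x:\ x_n>M|x|^{1+\alpha},\ |x|<R\}$. For all small $\rho>0$ there is $c>0$ with the following property. Let $A\ge0$, $\lambda>0$, $0<\sigma\le\rho/4$, and let $v$ be harmonic in $\Pi$, with
\[
|v(x)|\le(1+|x|/\sigma)^A\ \text{ in }\Pi,\qquad |v(te_n)|\le e^{-\lambda}\ \text{ for }\rho/4\le t\le\rho .
\]
Then $|v(\sigma e_n)|\le C_Ae^{-c\lambda\sigma}$.
\end{lemma}

\begin{proof}
For small $b>0$ the ball with center $be_n$ and radius $r_b=b-M(2b)^{1+\alpha}$ lies in $\Pi$. Expand $v$ there in homogeneous harmonic polynomials. The term of degree $k$ is at most $C(k+1)^n\sup|v|$ on the ball. Hence $F(t)=v(te_n)$ extends holomorphically to the disc $|z-b|<r_b$, with
\[
|F(z)|\le C(1+2b/\sigma)^A(1-|z-b|/r_b)^{-n-1}.
\]
The extensions agree on overlaps, because the discs are centered on the real axis.

Let $D_0=\{\zeta:\re\zeta>|\im\zeta|^{1+\alpha/4},\ |\zeta|<\rho\}$. For $z\in D_0+\sigma/2$ choose $b=|z|^2/\re z$. Then $|z-b|^2=b^2-b\re z$, so $|z-b|\le b-\frac12\re z$. We have $|z|^{1+\alpha/4}\le C\re z$ and $(1+\alpha)(1-\alpha/4)>1+\alpha/4$. For small $\rho$ it follows that $b$ is small and $M(2b)^{1+\alpha}\le\frac14\re z$. Thus $r_b-|z-b|\ge\frac14\re z$. Since $\re z\ge\sigma/2$, we get $|F(z)|\le C_A(|z|/\sigma)^{A'}$ with $A'=2A+2n+2$.

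So $G(\zeta)=F(z)(\sigma/z)^{A'}$, where $z=\zeta+\sigma/2$, is bounded by $C_A$ in $D_0$ and by $e^{-\lambda}$ on $[\rho/4,\rho/2]$. The boundary of $D_0$ is $C^{1,\alpha/4}$ near $0$. By Hopf's lemma, the harmonic measure of this segment, seen from $\sigma/2$, is at least $c\sigma$. The two constants theorem now bounds $G(\sigma/2)=v(\sigma e_n)$ as claimed.
\end{proof}

\begin{lemma}[Interior smallness]\label{int}
There is $\kappa\ge1$ such that, for $y\in\Om$ and $\varrho=\dist(y,\partial\Om)$,
\[
|w(y)|\le C\varrho^{-n/2}\exp(-c\Lambda\varrho^\kappa).
\]
In the case of Theorem \ref{T2}(c) one can take $\kappa=1$ within distance $r_0/4$ of $\G_1$.
\end{lemma}

\begin{proof}
We may assume $\eps\le1$. In $B=B_{r_0}(x_*)$, the Laplacian of $w1_\Om$ is a sum of a single and a double layer on $\Sigma$, whose densities are the Cauchy data of $w$. Its Newtonian potential $S$ satisfies $\|S\|_{L^1(B)}\le C\eps$. The function $w1_\Om-S$ is harmonic in $B$, bounded in $L^1(B)$, and $O(\eps)$ in $L^1(B\setminus\Om)$. By the three spheres inequality it is $O(\eps^c)$ in $B_{r_0/2}(x_*)$. Hence $w=O(\eps^c)$ on a ball of fixed size in $\Om$.

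This ball is joined to $y$ by a Harnack chain of at most $C(1+|\log\varrho|)$ balls. Applying the $L^2$ three spheres inequality along the chain gives the first claim. For the second, $\varrho$ may be assumed small. Apply Lemma \ref{axis} to $w/C$ at the boundary point nearest to $y$, with $A=0$ and $\sigma=\varrho$.
\end{proof}

\begin{proposition}[Sharp stability for the Cauchy problem]\label{cauchy}
Let $\Om^+$ be the part of $B_1$ above a graph $T$ of $C^{1,\alpha}$ norm at most $M$, tangent to $\{x_n=0\}$ at $0$. There is $c_0>0$ with the following property. Let $A\ge1$, $\lambda\ge2$, and let $v$ be harmonic in $\Om^+$ and $C^1$ up to $T$, with
\[
|v|\le\lambda^A\ \text{ in }\Om^+,\qquad\|\dn v\|_{C^{0,1}(T)}\le1,\qquad |v|\le e^{-\lambda}\ \text{ where }\dist(\cdot,\partial\Om^+)\ge c_0 .
\]
Then $|v(0)|+|\nabla v(0)|\le C_A/\lambda$.
\end{proposition}

\begin{proof}
Put $H(\rho)=\sup_{\Om^+\cap B_\rho}|\nabla v|$. Schauder estimates give $H(3/4)\le C\lambda^A$, so we may assume that $\lambda$ is large. It suffices to prove $H(1/4)\le K'/\lambda$ for a constant $K'$; the bound for $v(0)$ then follows by integration along the $x_n$ axis.

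Suppose that $H(1/4)>K'/\lambda$, with $K'\ge1$. Let $\tau=c_A/\log\lambda$, with $c_A$ small. There is $\rho\in[1/4,1/2-\tau]$ with $H(\rho+\tau)\le2H(\rho)$, since otherwise $H(1/2)\ge2^{1/(4\tau)-1}/\lambda>C\lambda^A$. Write $H=H(\rho)$ and choose $x_1\in\overline{\Om^+\cap B_\rho}$ with $|\nabla v(x_1)|=H$. In $B_\tau(x_1)$ we have $|\nabla v|\le2H$. As $\dn v$ is $1$-Lipschitz, its $C^\alpha$ seminorm there is at most $(4H)^{1-\alpha}$. The Schauder estimate at scale $\tau$ gives
\begin{equation}\label{hol}
[\nabla v]_{C^\alpha(\Om^+\cap B_{c\tau}(x_1))}\le CH(\tau^{-\alpha}+H^{-\alpha}).
\end{equation}

Consider the harmonic function $p=H^{-2}\nabla v(x_1)\cdot\nabla v$, for which $p(x_1)=1$. Let $\mathbf n$ be the inner normal at the point of $T$ below $x_1$. A region $\Pi$ as in Lemma \ref{axis}, of fixed shape, with vertex $x_1$ and axis $\mathbf n$, lies in $\Om^+\cap B_{3/4}$. Let $\sigma=K/\lambda$. We have $|p|\le2$ in $B_\tau(x_1)$ and $|p|\le C\lambda^{A+1}$ in $\Pi$. So, for $\lambda$ large in terms of $K$,
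\[
|p(x)|\le2(1+|x-x_1|/\sigma)^{A+2}\quad\text{in }\Pi .
\]
If $c_0$ is small, then $|p|\le e^{-\lambda/2}$ on the segment required by that lemma. Hence $|p(x_1+\sigma\mathbf n)|\le C_Ae^{-cK}$, and we fix $K$ so that this is less than $1/2$. On the other hand, \eqref{hol} gives
\[
|p(x_1+\sigma\mathbf n)-1|\le C(\sigma/\tau)^\alpha+C(K/K')^\alpha<1/2
\]
when $K'$ and $\lambda$ are large. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $r=c_1d(x)$, let $\beta,\kappa$ be as in Lemmas \ref{reg} and \ref{int}, and fix $\vartheta\in(0,1)$. We claim that
\begin{equation}\label{two}
|f_1(u_1(x))-f_2(u_1(x))|\le
\begin{cases}
Cr^\beta&\text{always},\\
C_\vartheta\, r^{\beta-\kappa}\Lambda^{-1}&\text{if }r^\kappa\ge\Lambda^{-\vartheta}.
\end{cases}
\end{equation}
The first bound follows from \eqref{basic}, and it implies the second when $\Lambda$ is bounded. For large $\Lambda$, put $v(y)=w(x+ry)/(C'r^{1+\beta})$. Since $\dn w=f_1(u_1)-f_2(u_2)$, Lemma \ref{reg} gives $\|\dn v\|_{C^{0,1}}\le1$ and $|v|\le1/r$ if $C'$ is large. Let $\lambda=c\Lambda r^\kappa$, with $c$ small. Then $\lambda\ge c\Lambda^{1-\vartheta}$, so $1/r$ is bounded by a power of $\lambda$. By Lemma \ref{int}, $|v|\le e^{-\lambda}$ at distance at least $c_0$ from the boundary. Proposition \ref{cauchy} yields $|\dn w(x)|+|w(x)|\le C_\vartheta r^\beta/\lambda$, and \eqref{basic} proves the claim.

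Take $\vartheta=1/2$. If $r^\kappa<\Lambda^{-1/2}$, then $r^\beta\le r^{\beta-2\kappa}\Lambda^{-1}$. So the theorem holds with $A=n/2+2\kappa$.
\end{proof}

\section{Stability on the whole range}
\begin{proof}[Proof of Theorem \ref{T2}(b), (c)]
Now $0<\beta<1\le\kappa$. If $t=u_1(x)$, then $|t|\le Cd(x)^\beta$, and Theorem \ref{T1} gives the weighted bound. Using the first line of \eqref{two} for $r^\kappa<\Lambda^{-\vartheta}$, and the second otherwise, we get the bound $C_\vartheta\Lambda^{-\vartheta\beta/\kappa}$. In case (c), $\kappa=1$, and $\beta<1/2$, $\vartheta<1$ are arbitrary.
\end{proof}

In the plane, a conformal map removes the loss near the rim, whatever the angle between $\G_1$ and $\G_D$.

\begin{proof}[Proof of Theorem \ref{T2}(a)]
We may assume that $\Lambda$ is large. By Theorem \ref{T1} it suffices to consider a neighborhood of fixed size of an endpoint $z_0$ of $\G_1$.

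\emph{Step 1: the conformal map.} Let $\mathcal Q$ be the quarter of the unit disc in the first quadrant. Take a bi-Lipschitz map $\Psi$ from $\overline{\mathcal Q}$ onto a neighborhood of $z_0$ in $\overline\Om$, with $\Psi(0)=z_0$, $\Psi((0,1])\subset\G_1$ and $\Psi([0,i])\subset\G_D$. After a reflection we may suppose that it preserves orientation. Let $\Phi$ be the conformal map onto the same set that agrees with $\Psi$ at $0,1,i$. Then $\Psi^{-1}\circ\Phi$ is a normalized quasiconformal self-map of $\mathcal Q$. Hence $\Phi$ is quasisymmetric and bi-H\"older, with controlled constants \cite[Chapter 3]{AIM}.

For $0<t\le3/4$ put $\varrho(t)=|\Phi(t)-z_0|$ and $J(t)=|\Phi'(t)|$. We obtain the following facts.
\begin{itemize}
\item $d(\Phi(t))\ge c\varrho(t)$, and $\varrho(t)\le Ct^\gamma$ for some irrational $\gamma>0$.
\item The measure $d\mu=J(|t|)\,dt$, the pull-back of arc length extended evenly, is doubling.
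\item $\Phi^{-1}$ maps $\Om\cap B_{c\varrho(t)}(\Phi(t))$ into $\{|\zeta-t|<t/8\}$, and $\im\Phi^{-1}\ge ct$ at the points of this set whose distance from $\G_1$ is comparable to $\varrho(t)$.
\end{itemize}
Hopf's lemma at scale $\varrho(t)$, applied to $\im\Phi^{-1}$, then gives
\begin{equation}\label{J}
J(t)\le C\varrho(t)/t\le Ct^{\gamma-1}.
\end{equation}

\emph{Step 2: the potentials become Lipschitz.} Extend $U_i=u_i\circ\Phi$ to the upper half disc by odd reflection across the imaginary axis. Its flux through the real axis is $k_i\,d\mu$, where $k_i$ is the odd extension of $f_i(U_i)$. Thus
\begin{equation}\label{rep}
U_i(\zeta)=\frac1\pi\int_0^{3/4}\log\Big|\frac{\zeta+t}{\zeta-t}\Big|\,k_i(t)J(t)\,dt+H_i(\zeta).
\end{equation}
Here $H_i$ is bounded, odd in $\re\zeta$, and harmonic in $|\zeta|<3/4$ after even reflection. By \eqref{J} and \eqref{rep}, a bound $|U_i|\le C|\zeta|^s$ improves to $|U_i|\le C|\zeta|^{\min\{1,s+\gamma\}}$ if $s+\gamma\ne1$. Starting from $s=0$, after finitely many steps we have $|U_i|\le C|\zeta|$ for $|\zeta|\le1/2$.

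Now \eqref{sch} gives $|\nabla u_i(\Phi(t))|\le Ct/\varrho(t)$ for $t\le1/4$. By \eqref{J}, $U_i$ is Lipschitz on $[-1/4,1/4]$, and so is $k=k_1-k_2$.

Let $W=U_1-U_2$ and $y=\im\zeta$. Since $k_iJ$ is bounded, \eqref{rep} shows that $\partial_yW$ is bounded for $|\zeta|\le1/2$. By Lemma \ref{int} and the three circles inequality, $W=O(e^{-c\Lambda})$ on each fixed compact subset of the open half disc. Apply Lemma \ref{axis} to $\partial_yW$, with $A=0$, and integrate in $y$. This gives
\begin{equation}\label{W}
|W(\zeta)|\le C\Lambda^{-1}e^{-c\Lambda y},\qquad|\zeta|\le1/4,\quad y\ge0 .
\end{equation}

\emph{Step 3: a test function.} Let $0<t_0\le1/16$. Let $\chi\ge0$ be a radial cutoff, equal to $1$ for $|\zeta|\le1/8$ and supported in $|\zeta|<1/4$. Put
\[
\phi(\zeta)=\re\Big(\frac{\sin\tau(\zeta-t_0)}{\tau(\zeta-t_0)}\Big)^{2j},\qquad 2j\tau=c\Lambda,
\]
with $c$ as in \eqref{W}. On the real axis $\phi\ge0$ and $\partial_y(\chi\phi)=0$. Moreover $|\Delta(\chi\phi)|\le C_j\tau^{1-2j}e^{2j\tau y}$. Green's formula and \eqref{W} give
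\[
\Big|\int\chi\phi\,k\,d\mu\Big|=\Big|\iint W\Delta(\chi\phi)\Big|\le C_j\tau^{1-2j}.
\]
Let $p$ be a doubling exponent of $\mu$, and fix $j$ with $2j>p+2$. Summing over dyadic intervals around $t_0$, we find
\[
\int\chi\phi\,d\mu\ge c\tau^{-p},\qquad\int\chi\phi\,|t-t_0|\,d\mu\le\frac C\tau\int\chi\phi\,d\mu .
\]
As $k$ is Lipschitz, $|k(t_0)|\le C\tau^{-1}+C\tau^{1-2j+p}\le C/\Lambda$. Since $k(t_0)=\dn w(\Phi(t_0))$, the result follows from \eqref{basic} and \eqref{W}.
\end{proof}

\section{Optimality}
The domains of this section are uniformly Lipschitz. The linear mixed problem with bounded flux $F$ on $\G_1\cup\G_2$ therefore satisfies, for some $\beta>0$,
\begin{equation}\label{lin}
\|u\|_{H^1(\Om)}+\|u\|_{C^\beta(\overline\Om)}\le C\|F\|_{L^\infty},
\end{equation}
see \cite{St}. We may decrease $L$, so that \eqref{P} is solved by contraction. The solution is then unique, inherits the symmetries of the data, and depends continuously on $f$ and on $C^1$ changes of the domain. For a given domain and current, $u_h$ denotes the solution with $f=h$.

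\subsection{The exponent one}
\begin{proof}[Proof of Theorem \ref{T3}(a)]
Let $\Om=B'\times(0,1)$, where $B'$ is the unit ball of $\R^{n-1}$. Let $\G_1$ be the top and $\G_2$ the bottom. Let $e_j$ be the radial Dirichlet eigenfunctions of $B'$, with eigenvalues $\lambda_j^2$, so that $\lambda_j\ge cj$. Normalize $e_1(0)=1$ and take $g=\lambda_1\sinh(\lambda_1)e_1$. Then $u_0=e_1(x')\cosh\lambda_1(1-x_n)$.

Divide $[1/4,3/4]$ into $k+1$ equal intervals, and consider the span of the hat functions supported on them. On the $k$-sphere $\|h\|_\infty=L/(4k+4)$ of this space the Lipschitz constant is $L$. The first $k$ Fourier coefficients of $w=u_h-u_{-h}$ on $\G_2$ form a continuous odd function of $h$. By the Borsuk--Ulam theorem they all vanish for some $h$. Then $w=\sum_{j>k}a_je_j\cosh\lambda_jx_n$, and
\[
\|w\|_{L^2(\G_2)}\le2e^{-\lambda_{k+1}}\|w\|_{L^2(\G_1)}\le Ce^{-ck}.
\]
Take $f_1=h$, $f_2=-h$ and $\eps=Ce^{-ck}$. By \eqref{lin}, $|u_h-u_0|\le C/k$. So, for large $k$, $u_h$ takes every value in $[1/4,3/4]$ on $K=\{e_1\ge1/8\}\times\{1\}$. On this interval $\max|f_1-f_2|=L/(2k+2)$.
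\end{proof}

\subsection{The obstruction in higher dimension}
The idea is as follows. At distance $1/N$ from the rim the potential has size $N^{-1/2}$. We make one of its level lines wavy, with period $2\pi/N$, and bury that line in a shallow trench. A change of $f$ near this level produces a field whose nonzero angular modes are $O(e^{-cN})$ on $\G_2$. The zero mode is cancelled by sources outside the trench, which can be placed at the same distance from the rim because the trench is wavy.

\begin{proof}[Proof of Theorem \ref{T3}(b)]
\emph{Setting.} For $x=(x',x'')\in\R^2\times\R^{n-2}$ write
\[
x'=e^{-z}\cos(\tfrac\pi4-s)(\cos\varphi,\sin\varphi),\qquad|x''|=e^{-z}\sin(\tfrac\pi4-s),\qquad|s|\le\tfrac\pi4 .
\]
The unit ball is $B=\{z>0\}$. On $\partial B$ let $\G_2=\{s<-\pi/8\}$ and $\G_D=\{-\pi/8\le s\le0\}$. Let $N$ be a large integer. For a smooth $\psi(s,\varphi)\ge0$ supported in $1\le Ns\le10$, put $\Om[\psi]=\{z>-\psi\}$, and let $\G_1$ be the part of its boundary where $s>0$.

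All domains and solutions will be invariant under $O(n-2)$ and under $\varphi\mapsto\varphi+2\pi/N$. We use the variables $X=N(s,\varphi,z)$, with $X_2\in\R/2\pi\mathbb Z$, and write $\partial_j=\partial/\partial X_j$. On bounded sets of $X$ the equation has uniformly analytic coefficients, and the operator tends to $\partial_1^2+2\partial_2^2+\partial_3^2$.

We use the current $g=N^{1/2}$ and rescale at the end. Fix $0<\gamma<1/40$ with $\frac12+13\gamma<\theta$, and put $a=N^{-\gamma}$. The letter $Q$ denotes a power $N^C$, which may change from line to line. Its exponent does not depend on $N$ or on the numbers $K_1,\dots,K_4$ of Step 4.

The cell $\mathcal C=\{|X_1|<12,\ X_3<2\}\cap\Om[\psi]$ borders a piece of $\G_D$, so Poincar\'e's inequality holds in it uniformly. Consequently, let $Z$ be harmonic, with $Z=0$ on $\G_D$, $\dn Z=0$ on $\G_2$ and $\dn Z=NF$ on $\G_1$, where $F$ is supported in $X_1\le11$. Then, with norms in the $X$ variables,
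\begin{equation}\label{en}
\|Z\|_{H^1(\mathcal C)}\le C\|F\|_{L^2}.
\end{equation}
The same energy argument bounds the response to a source in divergence form supported in $\mathcal C$.

For $Z\in H^1(B)$ harmonic and $P\in C^1_c(1,10)$ we set, in the weak sense,
\[
\langle Z,P\rangle=\int_{\partial B}\dn Z\,P(X_1)\,dS,\qquad\text{so that}\qquad|\langle Z,P\rangle|\le Q\|Z\|_{H^1(B)}\|P\|_{C^1}.
\]

\emph{Step 1: a wavy level line.} Let $u^0$ be the solution in $B$ with $f=0$. It is positive and independent of $\varphi$. In the variable $\zeta=(s+iz)^{1/2}$, after even reflection across $\G_1$, it solves a conductivity equation with Lipschitz coefficient in a half disc and vanishes on the diameter. By $C^1$ regularity and Hopf's lemma, $N^{-1/2}u^0=m\re\zeta+o(|\zeta|)$ with $m>0$. Hence $u^0\to u^\infty=m\re(X_1+iX_3)^{1/2}$ locally uniformly, and smoothly away from the rim. On $\G_1$, for large $N$, we have $u^0<m\sqrt{1.5}$ if $X_1\le1$ and $u^0>m\sqrt{9.5}$ if $X_1\ge10$.

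Fix a smooth $b(X_1,X_2)\ge0$, $b\not\equiv0$, supported in $(4,5)\times(-1,1)$. Put $\psi_0=ab/N$, and let $v$ be the solution in $\Om[\psi_0]$ with $f=0$. Pull $v$ back to $B$ by a shift in $X_3$ localized near the support of $b$. The coefficients change by $O(a)$ in every $C^k$. By \eqref{en}, Schauder estimates and the maximum principle, the pulled back function differs from $u^0$ by $O(a)$ uniformly, and in every $C^k$ on bounded sets of $X$ away from the rim.

Along a subsequence, $(v-u^0)/a$ therefore converges to a solution $v'$ of the limit equation in $X_3>0$. Linearizing the Neumann condition gives
\[
\partial_3v'=-\partial_1(b\,\partial_1u^\infty)\quad\text{on }X_3=0,\ X_1>0 .
\]
If $\partial_2v'$ vanished on $\{6<X_1<7,\ X_3=0\}$, it would have zero Cauchy data there and would vanish identically. This would force $\partial_2b\equiv0$, which is false. So there is $X_*\in(6,7)$ such that $v'(X_*,\cdot,0)$ is not constant.

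Let $t_0$ be the value of $u^0$ on $\G_1$ at $X_1=X_*$. The set $\{v=t_0\}$ on $\G_1$ is a curve $X_1=S(X_2)$, and
\begin{equation}\label{wavy}
(S-X_*)/a\ \text{ converges in every $C^k$ to a nonconstant function.}
\end{equation}

\emph{Step 2: the trench.} Let $b_1\ge0$ be smooth, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Put
\[
\psi_1=N^{-1}a^{10}\,b_1\big((X_1-S)/a^2\big),\qquad\Om'=\Om[\psi_0+\psi_1],\qquad T=\{|X_1-S|\le a^2/2\}.
\]
Consider functions $h$ supported in $I_0=[t_0-ca^2,t_0+ca^2]$, with $|h|\le a^3$ and Lipschitz constant at most $L/2$. Flattening the trench changes the coefficients by $O(a^6)$ in $C^1$. Arguing as in Step 1, and using \eqref{lin} and Schauder estimates, we see that the solution in $\Om'$ satisfies
\begin{equation}\label{close}
u_h=v+O(a^3)\quad\text{on }\G_1,
\end{equation}
as functions of $(X_1,X_2)$. For $1\le X_1\le10$ this holds in $C^1$, so that $u_h\to m\sqrt{X_1}$ in $C^1$ there. If $c$ is small, $|u_h-t_0|\le2ca^2$ occurs only on $T$.

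Suppose that $Z$ is harmonic in $\Om'$ and that its flux on $\G_1$ is supported in $T$. Then
\begin{equation}\label{hid}
|\nabla_X^kZ|\le C_ka^{-10(k+2)}\|Z\|_{L^2(\mathcal C)}\quad\text{on }\partial B\cap\{1\le X_1\le10\}.
\end{equation}
Indeed, if $|X_1-S|\le3a^2/4$, the $X$-ball of radius $ca^{10}$ around the point lies inside $\Om'$. Otherwise this ball meets only boundary on which the flux is zero, and which is uniformly smooth on that scale.

It follows that $\langle u_h-u_{-h},P\rangle=\int R_hP\,dX_1$, where $R_h$ is supported in $[4,8]$ and $|R_h^{(k)}|\le C_ka^{-10(k+3)}$. Let $n_0=\lceil a^{-11}\rceil$. Take $2n_0+2$ disjoint translates of a smooth bump of width comparable to $a^2/n_0$, supported in $I_0$. In their span, the sphere $\|h\|_\infty=\delta:=c'a^{13}$ consists of admissible functions if $c'$ is small. The map $h\mapsto R_h$ is odd. By the Borsuk--Ulam theorem there is $h$ on this sphere for which the Fourier coefficients of $R_h$ on $(1,10)$ of order $|j|\le n_0$ vanish. Then $|R_h|\le C_ka^{k-41}$ for all $k\ge2$, that is,
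\begin{equation}\label{tiny}
\|R_h\|_\infty=O(N^{-k})\quad\text{for every }k .
\end{equation}
We fix this $h$ and put $u_1=u_h$, $u_2=u_{-h}$. These functions are smooth near $\G_1\cap\{1\le X_1\le10\}$, with $C^2$ norm at most $Q$.

\emph{Step 3: sources outside the trench.} Let $\chi(t)=(t-m\sqrt2)_+(3m-t)_+$. Let $I$ be the projection on the $X_1$ axis of the set $\{m\sqrt2\le u_1\le3m\}\subset\G_1$; it is an interval close to $[2,9]$. Let $I_1,I_2$ be its neighborhoods of radii $N^{-2}$ and $2N^{-2}$. Choose a smooth $\chi_0(X_1,X_2)\in[0,1]$, supported over $I_1$, with $\|\chi_0\|_{C^2}\le Q$, such that
\begin{itemize}
\item $\chi_0=0$ on $[3.5,5.5]\times[-2,2]$ and on $\{|X_1-S|\le3a^2\}$;
\item $\chi_0=1$ over $I$, outside $[3,5.8]\times[-3,3]$ and $\{|X_1-S|\le4a^2\}$.
\end{itemize}
By \eqref{wavy}, on each circle $X_1=\text{const}\in I$ the set $\{\chi_0=1\}$ has measure at least $c$. This is the one place where the waviness is used. Since $u_1\to m\sqrt{X_1}$ in $C^1$, the weight $p(X_1)=\int\chi_0^2\chi(u_1)\,dX_2$ satisfies
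\[
p\ge c\ \text{ on }[3,8],\qquad p\ge c\,\dist(X_1,\partial I)^2\ \text{ on }I .
\]
Let $\mathcal P$ be the space of polynomials in $X_1$ of degree at most $N$, and put $\|P\|_*^2=\int pP^2$. The inequalities of Markov and Chebyshev give
\begin{equation}\label{mark}
\|P\|_{C^1(I_2)}\le Q\|P\|_*,\qquad P\in\mathcal P .
\end{equation}
In the pairing $\langle\cdot,P\rangle$ we multiply $P$ by a cutoff equal to $1$ on $I_1$ and supported in $I_2$, with $C^1$ norm at most $Q$.

Let $q$ be supported in $T$, with $|q|\le L$. Let $Z$ be harmonic in $\Om'$, with zero data on $\G_D$ and $\G_2$ and
\[
\dn Z=qZ+\chi_0^2\chi(u_1)P\quad\text{on }\G_1 .
\]
We claim that
\begin{equation}\label{coer}
\langle Z,P\rangle\ge cN^{-1}\|P\|_*^2 .
\end{equation}
The part of $\partial B$ where $\psi_0+\psi_1=0$ contributes $\int\chi_0^2\chi(u_1)P^2\,dS\ge cN^{-1}\|P\|_*^2$. For the remaining part write $NZ=Z'+Z''$, where $\dn Z'=N\chi_0^2\chi(u_1)P$ and $\dn Z''=NqZ$. By \eqref{en},
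\[
\|Z'\|_{H^1(\mathcal C)}\le C\|P\|_*,\qquad\|Z''\|_{H^1(\mathcal C)}\le CN^{-1}\|P\|_* .
\]
So \eqref{hid} gives $|\partial_3Z''|\le Ca^{-30}N^{-1}\|P\|_*\le Ca\|P\|_*$ on $\partial B$.

The function $Z'$ has zero flux within distance $c$ of the support of $\psi_0$, where the depth and slope of the boundary are $O(a)$. Its first two derivatives there are $O(\|P\|_*)$, so $|\partial_3Z'|\le Ca\|P\|_*$ on $\partial B\cap\{\psi_0>0\}$. It also has zero flux within distance $ca^2$ of the trench, where $|\nabla_X^kZ'|\le Ca^{-3-2k}\|P\|_*$. The trench has depth $O(a^{10})$ and slope $O(a^8)$, so $|\partial_3Z'|\le Ca^3\|P\|_*$ on $\partial B\cap\{\psi_1>0\}$. As $p\ge c$ on $[3,8]$, the remaining part of $\langle Z,P\rangle$ is $O(aN^{-1}\|P\|_*^2)$. This proves \eqref{coer}.

\emph{Step 4: grooves.} We now produce such sources by changing the surface area. Put
\[
\sigma=N^{-K_1},\qquad\omega=N^{K_2},\qquad\eta=N^{-K_3},\qquad\ell=N^{-K_4},
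\]
where each $K_j$ is large in terms of the preceding ones. For $P\in\mathcal P$ with $\sup_{I_2}|P|\le1/2$, define
\[
\mathcal A=\sigma\chi_0\,(1+P\sin\omega u_1)^{1/2},\qquad\psi_2=\ell\mathcal A\,(1+\cos(s/\ell)),\qquad\Om=\Om[\psi_0+\psi_1+\psi_2].
\]
Let $h_c(t)=\eta\chi(t)\sin\omega t$, $f_1=h+h_c$ and $f_2=-h$. Both $f_i$ are $L$-Lipschitz and vanish at $0$. Let $U_1,U_2$ be the corresponding solutions in $\Om$, and $W=U_1-U_2$.

Extend $u_i$ and $Z$ to the layer $\Om\setminus\Om'$ as functions independent of $z$. There they have Lipschitz norm at most $Q$; for $Z$ this follows from the Schauder estimate near the support of $\chi_0$. The layer has volume $O(\ell)$. So in the weak formulation, with test function $\xi$, it causes errors at most $Q\ell^{1/2}\|\xi\|_{H^1}$. Since $L$ is small, the energy estimate gives
\begin{equation}\label{first}
\|U_2-u_2\|_{H^1(\Om)}\le Q\ell^{1/2},\qquad\|U_1-u_1\|_{H^1(\Om)}\le C\eta .
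\end{equation}
Interpolating with the H\"older bound in \eqref{lin}, we get $|U_i-u_i|\le Q\eta^c\le N^{-3}$. This has two consequences. The flux of $W$ through $\partial B\cap\{s>0\}$ is supported over $I_1$. Also $h(U_1)-h(u_1)=q\,(U_1-u_1)$, with $|q|\le L$ and $q$ supported in $T$.

Define $Z$ with this $q$, and put $Y=U_1-u_1-\frac18\sigma^2\eta Z$. With $\G_1'$ denoting the corroded portion of $\partial\Om'$,
\begin{equation}\label{Y}
\int_\Om\nabla Y\cdot\nabla\xi-\int_TqY\xi=\int_{\G_1}h_c(U_1)\xi-\frac{\sigma^2\eta}8\int_{\G_1'}\chi_0^2\chi(u_1)P\xi+O(Q\ell^{1/2})\|\xi\|_{H^1}.
\end{equation}
We estimate the right side for $\|\xi\|_{H^1(\Om)}\le1$. Replacing $h_c(U_1)$ by $h_c(u_1)$ costs $C\eta^2\omega$, by \eqref{first}. Replacing the trace of $\xi$ on $\G_1$ by its trace on $\G_1'$ costs $C\ell^{1/2}$. The ratio of the two area elements is
\[
1+\tfrac14\mathcal A^2-\tfrac14\mathcal A^2\cos(2s/\ell)+O(\sigma^4+Q\omega\ell).
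\]
Moreover,
\[
h_c(u_1)\big(1+\tfrac14\mathcal A^2\big)=\tfrac18\sigma^2\eta\,\chi_0^2\chi(u_1)P\,(1-\cos2\omega u_1)+\eta\chi(u_1)\big(1+\tfrac14\sigma^2\chi_0^2\big)\sin\omega u_1 .
\]
The nonoscillating term cancels the second integral in \eqref{Y}. For the others, recall that $\partial_1u_1\ge c$ over $I_2$. Integration by parts in $s$ bounds them in $H^{-1}$, and we interpolate with the trivial $L^2$ bound. The terms oscillating in $\omega u_1$ then have $H^{-1/2}$ norm at most $Q\eta\omega^{-1/2}$. The term containing $\cos(2s/\ell)$ has $H^{-1/2}$ norm at most $Q\omega\ell^{1/2}$. Taking $\xi$ proportional to $Y$, we obtain
\begin{equation}\label{err}
\|Y\|_{H^1(\Om)}\le Q\big(\sigma^4\eta+\eta\omega^{-1/2}+\eta^2\omega+\omega\ell^{1/2}\big).
\end{equation}

Now $W=(u_1-u_2)+\frac18\sigma^2\eta Z+Y-(U_2-u_2)$. If $\sup_{I_2}|P|=1/2$, then \eqref{tiny}--\eqref{first} and \eqref{err} give
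\[
\langle W,P\rangle\ge\frac{\sigma^2\eta}Q-Q\big(\sigma^4\eta+\eta\omega^{-1/2}+\eta^2\omega+\omega\ell^{1/2}\big)-O(N^{-k})
\]
for every $k$. Choose $K_1,K_2,K_3,K_4$ and $k$ in this order, so that the right side is positive for large $N$. The functional $\langle W,\cdot\rangle$ on $\mathcal P$ depends continuously on $P$. By Brouwer's theorem there is $P$ with $\sup_{I_2}|P|<1/2$ for which
\begin{equation}\label{mom}
\langle W,\widetilde P\rangle=0\quad\text{for every }\widetilde P\in\mathcal P .
\end{equation}
We fix this $P$.

In the original variables, $\psi_0+\psi_1$ has first derivatives $O(a)$ and second derivatives $O(N)$. For $\psi_2$ these are $O(\sigma)$ and $O(1/\ell)$. Choose $\alpha>0$ so small that $a^{1-\alpha}N^\alpha\to0$ and $\sigma^{1-\alpha}\ell^{-\alpha}\to0$. Then $\Om\to B$ in $C^{1,\alpha}$.

\emph{Step 5: the data are exponentially close.} In $B$ write $W=\overline W+W'$, where $\overline W$ is the average of $W$ over $\varphi$. Let $G$ be harmonic in $B$, with $G=0$ on $\G_D$, $\dn G=\overline W$ on $\G_2$ and $\dn G=0$ where $s>0$. Green's formula gives $\|\overline W\|_{L^2(\G_2)}^2=\langle W,G\rangle$.

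The trace of $G$ depends only on $X_1$. By analytic regularity for the Neumann problem, it extends holomorphically to a fixed neighborhood of $[1,10]$, with bound $Q\|\overline W\|_{L^2(\G_2)}$. By Bernstein's theorem it is within $Qe^{-cN}\|\overline W\|_{L^2(\G_2)}$ of $\mathcal P$ in $C^1([1,10])$. So \eqref{mom} gives $\|\overline W\|_{L^2(\G_2)}\le Qe^{-cN}$.

Next let $\xi=\exp\big(\frac N2\dist(x,\partial B\cap\{s>0\})\big)-1$. The function $\xi W'$ has zero mean and period $2\pi/N$ in $\varphi$, so $N\|\xi W'\|_{L^2(B)}\le\|\nabla(\xi W')\|_{L^2(B)}$. Testing the equation of $W'$ with $\xi^2W'$, we find
\[
\int_B|\nabla(\xi W')|^2=\int_B|\nabla\xi|^2W'^2\le\frac{N^2}2\int_B(\xi^2+1)W'^2\le\frac12\int_B|\nabla(\xi W')|^2+Q .
\]
Since $\xi\ge e^{cN}$ on $\G_2$, the trace inequality gives $\|W'\|_{L^2(\G_2)}\le Qe^{-cN}$.

Finally, replace $U_i$ by $N^{-1/2}U_i$ and $f_i(t)$ by $N^{-1/2}f_i(N^{1/2}t)$. The Lipschitz constants do not change, the current becomes $1$, the $H^1$ norms are bounded, and we may take $\eps=e^{-cN}$. Before rescaling, the range of $U_1$ on $\G_1$ contains $I_0$, and $\max_{I_0}|f_1-f_2|\ge2\delta-C\eta\ge\delta$. Hence, after rescaling,
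\[
\|f_1-f_2\|_{L^\infty(V)}\ge c\,N^{-1/2-13\gamma}\ge c\,\Lambda^{-1/2-13\gamma}.
\]
Since $\frac12+13\gamma<\theta$, the proof is complete.
\end{proof}

\end{document}
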